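# Short Proofs of Oracle and Adaptive Risk Bounds for High-Dimensional Linear Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the results of Dicker (2011) on the predictive risk of ridge and James–Stein estimators in Gaussian linear models. Short, self-contained arguments show that: (i) the oracle ridge risk is given by the Marčenko–Pastur formula, with an explicit error of order $1/n$; (ii) the oracle ridge estimator outperforms the James–Stein, least squares, and marginal estimators; and (iii) estimating the signal-to-noise ratio $\eta^2$ changes the ridge and James–Stein risks by $O\{n^{-1/2}(1+\eta^2)^{-1}\}$. The probabilistic tools are Gaussian integration by parts, the inequalities of Jensen and Hölder, and moments of $\chi^2$ variables. No limit theorem for random matrices and no bound on an extreme eigenvalue is needed.

*AMS subject classifications:* Primary 62J07; secondary 62C20, 15B52.

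*Keywords:* ridge regression, James–Stein estimator, adaptive estimation, Stein's identity, Wishart matrix.

## 1. Introduction

When the number of predictors is comparable to the sample size and the signal is not known to be sparse, shrinkage is a natural way to improve on ordinary least squares (OLS). Consider the linear model

$$y=X\beta+\epsilon,$$

where $y\in\mathbb R^n$ and the $n\times d$ matrix $X$ are observed, $\beta\in\mathbb R^d$ is unknown, and $\epsilon$ is noise. Dicker (2011), cited below as [D], studied out-of-sample prediction in this model with Gaussian predictors and errors.

The main adaptivity result of [D] is its Proposition 10: ridge and James–Stein estimators tuned with an estimated signal-to-noise ratio nearly attain their oracle risks, uniformly over all parameters. It rests on five lemmas, which involve the joint density of Wishart eigenvalues and Poisson mixtures of $\chi^2$ laws. The other main result, Proposition 8, evaluates the oracle ridge risk. Its proof uses Bai's (1993) convergence rates for spectral distributions and concentration of the smallest eigenvalue.

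This paper gives simpler proofs of both results, and sharpens the second. The ordering of the estimators and the minimaxity corollary of [D] then follow in a few lines. No result of [D] is assumed.

## 2. Preliminaries: Definitions and notation

### 2.1 Out-of-sample prediction

The rows of $X$ are iid $N(0,\Sigma)$ with $\Sigma$ positive definite, and $\epsilon\sim N(0,\sigma^2I)$ is independent of $X$. The predictive risk and the signal-to-noise ratio are

$$R(\hat\beta)=\sigma^{-2}E\{(\hat\beta-\beta)^T\Sigma(\hat\beta-\beta)\},\qquad \eta^2=\beta^T\Sigma\beta/\sigma^2.$$

Write $W=X^TX$, $\ell=\min(n,d)$, and $k=|n-d|$. The symbol $\preceq$ denotes the positive semidefinite order. When $d/n$ is restricted to an interval $[\theta,\Theta]$, the constants $C$ and those implicit in $O(\cdot)$ depend only on $\theta$, $\Theta$, and any fixed moment exponents.

### 2.2 The estimators

For $d\le n$, let $\hat\beta_{ols}=W^{-1}X^Ty$. For $d>n$, let $\hat\beta_{ols}$ be the solution of $Xb=y$ that minimizes $b^T\Sigma b$ (see Section 4). The ridge, James–Stein, and marginal estimators are

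$$\hat\beta_r(\lambda)=(W+n\lambda\Sigma)^{-1}X^Ty,\qquad \hat\beta_{js}(\lambda)=\frac{\hat\beta_{ols}}{1+\lambda},\qquad \hat\beta_m=\frac1n\Sigma^{-1}X^Ty.$$

The first two equal $0$ at $\lambda=\infty$. The oracle estimators $\hat\beta_r^*$ and $\hat\beta_{js}^*$ use

$$\lambda_r^*=\frac{d}{n\eta^2},\qquad \lambda_{js}^*=\frac{d}{\eta^2(k-1)_+},$$

with division by zero giving $\infty$. Appendix B verifies that these are the best nonrandom parameters.

## 3. Overview of results

### 3.1 Oracle estimators

The oracle ridge risk is the expected trace of a Wishart resolvent. Two applications of Jensen's inequality, pointing in opposite directions, show that this number nearly solves the Marčenko–Pastur quadratic (Lemma A1). The fluctuations of the trace never have to be estimated. This one inequality gives both the risk formula (Proposition 1) and the comparison of ridge with James–Stein (Proposition 2).

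### 3.2 Adaptive estimation

The proof of Proposition 3 has three ingredients.

1. We parametrize by $t=1/(1+\eta^2)$. The estimate of $t$ is then $t$ times a ratio of normalized $\chi^2$ variables, truncated at $1$. This replaces Lemmas A3–A5 of [D].
2. Both estimators have the form $(I-H_t)\hat\beta_{ols}$ with $H_t$ Lipschitz in $t$, so one use of Stein's identity covers both.
3. The remainder involves $W^{\pm1}$ only through their action on vectors independent of $W$. The lengths of the resulting vectors have explicit laws. This replaces the eigenvalue bounds in Lemmas A1–A2 of [D].

### 3.3 Related work

The estimators, the oracle risk identities, and the results being reproved are due to [D]. Dicker (2012, 2016) treats adaptive ridge regression with known noise variance. The 2016 paper also improves the exponents $1/4$ and $5/48$ in Proposition 8 of [D] to $1/2$ and $1/8$, by invoking a stronger theorem on spectral distributions. Dobriban and Wager (2018) obtain limiting ridge risks for general covariances from random matrix theory. Yaskov (2016) gives a short proof of the Marčenko–Pastur limit itself.

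The individual tools used here are classical. Integration by parts for Gaussian resolvents is standard, and is usually paired with a variance bound (Pastur and Shcherbina, 2011). The idea of obtaining a one-sided Marčenko–Pastur bound from leave-one-out and Jensen's inequality is recalled from Mourtada (2019); see Mourtada and Rosasco (2022) for related arguments. The risk identity is Stein's (1981), and its use with the chain rule for a data-dependent tuning parameter appears in Tibshirani and Rosset (2019). The distributional identities in Lemma A2 are standard (Muirhead, 1982, Chapter 3). The contribution of this paper is the way these tools are combined.

## 4. Equivariance

Replace $(y,X,\beta)$ by $(y/\sigma,\ X\Sigma^{-1/2},\ \Sigma^{1/2}\beta/\sigma)$. Every estimator in this paper transforms in the same way as $\beta$. The risk, $\eta^2$, and the estimate $\hat\eta^2$ of Section 6 are unchanged. In the proofs we therefore take

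$$\Sigma=I,\qquad \sigma=1,\qquad \beta=\eta u,\qquad \|u\|=1.$$

The law of $W$ is then invariant under orthogonal conjugation.

For $d>n$, [D] defines OLS by the Moore–Penrose inverse. That definition agrees with ours when $\Sigma=I$, but it does not commute with the transformation above. Our convention is the one for which the reduction to $\Sigma=I$ made in [D] is valid. It matters only in Proposition 2, and only for $d>n$.

## 5. Results for the oracle estimators

### 5.1 Ridge regression

Let $m_\rho$ be the Stieltjes transform of the Marčenko–Pastur law. The asymptotic risk $\rho\, m_\rho(-\rho/\eta^2)$ of [D] is, explicitly,

$$R_r(\rho,\eta^2)=\frac1{2\rho}\Big[\eta^2(\rho-1)-\rho+\sqrt{\{\eta^2(\rho-1)-\rho\}^2+4\rho^2\eta^2}\Big].$$

**Proposition 1.** For all $n$, $d$, and $\eta$,

$$|R(\hat\beta_r^*)-R_r(d/n,\eta^2)|\le \frac{\eta^2}{d}.$$

If $|n-d|\ge2$, then also

$$|R(\hat\beta_r^*)-R_r(d/n,\eta^2)|\le \frac{2\min(n,d)\,\eta^4}{(d+|n-d|\eta^2)^2}.$$

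*Remark.* Suppose $0<\theta\le d/n\le\Theta$. The first bound is $O(\eta^2n^{-1})$. If $1\notin[\theta,\Theta]$, the second is $O\{\eta^4(1+\eta^2)^{-2}n^{-1}\}$. These improve the bounds $O(\eta^2n^{-5/48})$ and $O\{\eta^2(1+\eta^2)^{-1}n^{-1/4}\}$ in Proposition 8 of [D].

### 5.2 A comparative analysis, part I: Oracle estimators

**Proposition 2.** For all $n$, $d$, and $\eta$,

$$R(\hat\beta_r^*)\le R(\hat\beta_{js}^*)<\min\{R(\hat\beta_{ols}),R(\hat\beta_m)\}.$$

The first inequality is strict when $\eta>0$.

## 6. Adaptive estimators

### 6.1 Estimating the signal-to-noise ratio

For $d<n$, define as in [D]

$$\hat\sigma^2=\frac{\|y-X\hat\beta_{ols}\|^2}{n-d},\qquad \hat\eta^2=\max\Big\{\frac{\|y\|^2}{n\hat\sigma^2}-1,\ 0\Big\}.$$

The adaptive estimators $\check\beta_r$ and $\check\beta_{js}$ are obtained by substituting $\hat\eta^2$ for $\eta^2$ in $\lambda_r^*$ and $\lambda_{js}^*$.

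### 6.2 The adaptive ridge and James–Stein estimators

The main result is the following.

**Proposition 3.** Suppose that $0<\theta\le d/n\le\Theta<1$ and $n-d>6$. There is a constant $C=C(\theta,\Theta)$ such that, for all $\beta$, $\Sigma$, and $\sigma^2$,

$$\text{(a)}\quad |R(\check\beta_r)-R(\hat\beta_r^*)|\le\frac{C}{\sqrt n\,(1+\eta^2)}\qquad\text{if }(n,d)\ne(8,1),$$

$$\text{(b)}\quad |R(\check\beta_{js})-R(\hat\beta_{js}^*)|\le\frac{C}{\sqrt n\,(1+\eta^2)}.$$

*Remark.* This is Proposition 10 of [D], whose proof there assumes $n-d>9$. The single excluded pair has no bearing on the asymptotic statement. It also cannot be included: Appendix B shows that at $(n,d)=(8,1)$ the ridge risk difference is at least a positive multiple of $\eta^{-2}\log\eta$ for large $\eta$.

### 6.3 A comparative analysis, part II: Minimax estimators

**Corollary 1.** Suppose that $0<\theta\le d/n\le\Theta<1$. For $n$ large enough, $\check\beta_r$ and $\check\beta_{js}$ have strictly smaller risk than $\hat\beta_{ols}$ at every parameter value, and both are minimax.

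## 7. Discussion

The order $1/n$ in Proposition 1 cannot be improved uniformly in $\eta$. Indeed, for $d<n-1$ and $\eta\to\infty$, the two quantities being compared tend to $d/(n-d-1)$ and $d/(n-d)$. We make no such claim for Proposition 3, whose proof does not use the optimality of the oracle parameter. As in [D], adaptation is treated only for $d<n$.

## Appendices

### Appendix A: Required lemmas

In this appendix $X$ has iid $N(0,1)$ entries. Write $X=(x,Y)$, where $x$ is the first column; $Y$ is empty if $d=1$.

We use two standard facts about $\xi\sim\chi^2_\nu/\nu$.

- For fixed real $\gamma$, the moment $E\xi^\gamma=(2/\nu)^\gamma\Gamma(\nu/2+\gamma)/\Gamma(\nu/2)$ is bounded over positive integers $\nu>-2\gamma$.
- For fixed $\gamma\ge1$, $\|\xi-1\|_{L^\gamma}=O(\nu^{-1/2})$.

**Lemma A1.** For $a>0$, the number $r=E\operatorname{tr}(W+aI)^{-1}$ satisfies

$$|ar^2+(a+n-d)r-d|\le r.$$

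*Proof.* Let $G=(W+aI)^{-1}$ and $T=\operatorname{tr}G$, so that $\operatorname{tr}(WG)=d-aT$. Differentiating the inverse gives

$$\frac{\partial (XG)_{ij}}{\partial X_{ij}}=G_{jj}-(XG)_{ij}^2-(XGX^T)_{ii}G_{jj}.$$

All terms are bounded. Apply Gaussian integration by parts to $\operatorname{tr}(WG)=\sum_{i,j}X_{ij}(XG)_{ij}$ to get

$$d-ar=E\{nT-\operatorname{tr}(WG^2)-T(d-aT)\}.$$

Since $\operatorname{tr}(WG^2)\le T$ and $ET^2\ge r^2$, this yields $d\ge ar^2+(a+n-d-1)r$.

For the other direction, let $G_0=(Y^TY+aI)^{-1}$. Block inversion shows that

$$1/G_{11}=a+x^Tx-x^TYG_0Y^Tx.$$

It also shows that the lower right block of $G$ is $G_0$ plus a positive semidefinite matrix, so $\operatorname{tr}G_0\le T$. By symmetry $EG_{11}=r/d$. Jensen's inequality and the independence of $x$ and $Y$ now give

$$\frac dr\le E\frac1{G_{11}}=a+n-(d-1)+aE\operatorname{tr}G_0\le a+n-d+1+ar.\qquad\square$$

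**Lemma A2.** Let $u$ be a fixed unit vector.

(a) If $d\le n$, then $u^TW^{-1}u\sim1/\chi^2_{n-d+1}$.

(b) Let $K=W/n+nW^{-1}$. If $d/n\le\Theta<1$, $n-d>6$, and $1\le p<2$, then $E\|Ku\|^{2p}\le C$.

*Proof.* By invariance take $u=e_1$. Regress $x$ on $Y$, with coefficient vector $g$ and residual sum of squares $S$. Then

$$We_1=\begin{pmatrix}\|x\|^2\\Y^Tx\end{pmatrix},\qquad W^{-1}e_1=\frac1S\begin{pmatrix}1\\-g\end{pmatrix}.$$

Given $Y$, the variables $S\sim\chi^2_{n-d+1}$ and $g\sim N\{0,(Y^TY)^{-1}\}$ are independent. This proves (a).

Write $g=(Y^TY)^{-1/2}\zeta$ with $\zeta$ standard normal and independent of $Y$. Part (a), applied to $Y$ in the direction of $\zeta$, gives $\|g\|^2\sim\chi^2_{d-1}/\chi^2_{n-d+2}$. Hence

$$\|We_1\|^2\sim\|x\|^4+\|x\|^2\chi^2_{d-1},\qquad \|W^{-1}e_1\|^2\sim\frac{1+\chi^2_{d-1}/\chi^2_{n-d+2}}{(\chi^2_{n-d+1})^2},$$

where in each expression the $\chi^2$ variables and $x$ are independent. Part (b) follows from the $\chi^2$ moments, because $n-d\ge(1-\Theta)n$ and $2p<4\le(n-d+1)/2$. $\square$

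### Appendix B: Proofs of the results in the main text

**Proof of Proposition 1.** If $\eta=0$, both quantities vanish. Otherwise put $a=d/\eta^2$. The ridge estimator with $n\lambda=\alpha>0$ has error $(W+\alpha I)^{-1}(X^T\epsilon-\alpha\beta)$. By invariance, $E(W+\alpha I)^{-2}$ is a multiple of $I$, so the risk is

$$E\operatorname{tr}\{(W+\alpha I)^{-2}(W+\alpha^2a^{-1}I)\}.$$

For $w\ge0$ we have $(w+\alpha)^2\le(w+a)(w+\alpha^2/a)$, with equality at $\alpha=a$. Thus $\lambda_r^*$ is optimal, and

$$R(\hat\beta_r^*)=E\operatorname{tr}(W+aI)^{-1}=r_0+\frac{d-\ell}a.\tag{1}$$

Here $r_0$ is the expected resolvent trace of the smaller of the two matrices $X^TX$ and $XX^T$, which share their nonzero eigenvalues.

Let $f(x)=ax^2+(a+k)x-\ell$, with positive root $\phi$. Substitution shows that $\phi+(d-\ell)/a$ is the positive root of $ax^2+(a+n-d)x-d$, which is $R_r(d/n,\eta^2)$. So it suffices to bound $|r_0-\phi|$.

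Lemma A1, applied to $X$ or $X^T$, says that $|f(r_0)|\le r_0$. Therefore

$$|r_0-\phi|=\frac{|f(r_0)|}{ar_0+a\phi+a+k}\le\min\Big\{\frac1a,\ \frac{r_0}{a+k}\Big\}.$$

This gives the first bound. Dropping the term $ar_0^2$ from $f(r_0)\le r_0$ when $k\ge1$, and using $r_0<\ell/a$ when $k=0$, we also obtain

$$r_0<\frac{\ell}{a+(k-1)_+}.\tag{2}$$

For $k\ge2$ the right side is at most $2\ell/(a+k)$, which gives the second bound. $\square$

**Proof of Proposition 2.** If $\eta=0$, both oracle risks vanish and the other two risks are positive. Suppose $\eta>0$, and keep $a=d/\eta^2$.

Let $W^-$ be the pseudoinverse of $W$. By Lemma A2(a), applied to $X$ or $X^T$, the quantity $v=E\operatorname{tr}W^-$ equals $\ell/(k-1)$ if $k\ge2$ and is infinite otherwise. The projection of $\beta$ onto the row space of $X$ has expected squared length $\eta^2\ell/d=\ell/a$. Hence, with $0\cdot\infty=0$,

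$$R(c\hat\beta_{ols})=c^2v+(1-c)^2\frac\ell a+\frac{d-\ell}a.$$

The minimum over $c\in[0,1]$ occurs at $c=1/(1+\lambda_{js}^*)$, and equals

$$R(\hat\beta_{js}^*)=\frac{\ell}{a+(k-1)_+}+\frac{d-\ell}a.\tag{3}$$

By (1) and (2), this exceeds $R(\hat\beta_r^*)$. It is smaller than the value $R(\hat\beta_{ols})$ at $c=1$, and at most the value $\eta^2$ at $c=0$.

Finally, $\hat\beta_m$ is an average of $n$ iid vectors with mean $\beta$ and expected squared norm $d+(d+2)\eta^2$. So $R(\hat\beta_m)=\{d+(d+1)\eta^2\}/n$. If $d\ge n-1$, this exceeds $\eta^2$. If $d<n-1$, it is a convex combination of $R(\hat\beta_{ols})=d/(n-d-1)$ and $\eta^2$, with positive weight $(n-d-1)/n$ on the former. In both cases it exceeds $R(\hat\beta_{js}^*)$. $\square$

**Proof of Proposition 3.** Write $b=\hat\beta_{ols}=\eta u+W^{-1/2}z$. By normal regression theory, $X$, $z\sim N(0,I_d)$, and $\hat\sigma^2\sim\chi^2_{n-d}/(n-d)$ are independent. Also, $y\sim N\{0,(1+\eta^2)I_n\}$ unconditionally. Set

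$$t=\frac1{1+\eta^2},\qquad \hat t=\frac1{1+\hat\eta^2},\qquad N=\frac{t\|y\|^2}n\sim\frac{\chi^2_n}n,\qquad F=\frac{\hat\sigma^2}N.$$

Then $\hat t=\min(1,tF)$. Since $t\le1$, truncation at $1$ only reduces the error. With $\Delta=|F^2-1|\ge|F-1|$, we therefore have

$$|\hat t-t|\le t\Delta,\qquad |\hat t^2-t^2|\le t^2\Delta.\tag{4}$$

*Step 1: A common form.* Let $M=W/d$ for ridge and $M=\{(n-d-1)/d\}I$ for James–Stein. Define

$$H_s=s\{sI+(1-s)M\}^{-1},\qquad 0\le s\le1.$$

In both cases the oracle estimator is $b-H_tb$ and the adaptive estimator is $b-H_{\hat t}b$. All matrices in Step 1 are functions of $W$, so they commute and can be compared eigenvalue by eigenvalue.

Clearly $0\preceq H_s\preceq I$ and $H_0=0$. With $K=W/n+nW^{-1}\succeq2I$, the derivative in $s$ satisfies

$$0\preceq H_s'=M\{sI+(1-s)M\}^{-2}\preceq M+M^{-1}\preceq CK.$$

Thus $H_s\preceq CsK$. Writing $|\cdot|$ for the matrix absolute value, (4) now gives

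$$|H_{\hat t}-H_t|\preceq Ct\Delta K,\qquad |H_{\hat t}^2-H_t^2|\preceq Ct\Delta K,\qquad |H_{\hat t}^2-H_t^2|\preceq Ct^2\Delta K^2.\tag{5}$$

The second bound uses $H_{\hat t}+H_t\preceq2I$, and the third uses $H_{\hat t}+H_t\preceq C(\hat t+t)K$.

*Step 2: Stein's identity.* Condition on $(X,\hat\sigma^2)$, so that $b\sim N(\beta,W^{-1})$. For a Lipschitz map $g$ with Jacobian $J_g$, integration by parts gives

$$E\|b-g(b)-\beta\|^2=\operatorname{tr}W^{-1}+E\{\|g(b)\|^2-2\operatorname{tr}(W^{-1}J_g)\}.$$

Since $\|y\|^2=b^TWb+(n-d)\hat\sigma^2$, almost everywhere

$$\nabla_b\hat t=-\frac{2\hat t\,Wb}{\|y\|^2}\,\mathbf 1\{\hat t<1\}.$$

The map $g(b)=H_{\hat t}b$ is locally Lipschitz. Its Jacobian $H_{\hat t}+H'_{\hat t}b(\nabla_b\hat t)^T$ is bounded in $b$, so the identity applies. Apply it also to $g(b)=H_tb$, subtract, and remove the conditioning. The adaptive risk minus the oracle risk is

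$$\mathcal D=E\Big[b^T(H_{\hat t}^2-H_t^2)b-2\operatorname{tr}\{W^{-1}(H_{\hat t}-H_t)\}+4\hat t\,\frac{b^TH'_{\hat t}b}{\|y\|^2}\,\mathbf 1\{\hat t<1\}\Big].\tag{6}$$

*Step 3: Bounding the three terms.* Put

$$A=\|Ku\|^2+\frac{\|Kz\|^2}n+\frac{\operatorname{tr}K^2}n.$$

Note that $\eta^2\le1/t$ and $W^{-1}\preceq K/n$. For any $Q\succeq0$ that commutes with $W$, it follows that

$$b^TQb\le\frac2t\,u^TQu+\frac2n\,z^TKQz.$$

Take $Q=|H_{\hat t}^2-H_t^2|$. Use the third bound of (5) on the $u$ term and the second on the $z$ term. This shows that the first term in (6) is at most $CtA\Delta$ in absolute value.

By the first bound of (5), the second term in (6) is also at most $CtA\Delta$ in absolute value.

For the last term, $Q=H'_{\hat t}$ gives $b^TH'_{\hat t}b\le CA/t$, while $\hat t/\|y\|^2\le t^2F/(nN)$. So this term is at most $CtAF/(nN)$. Adding the three bounds,

$$|\mathcal D|\le Ct\,E(AN^{-2}B),\qquad B=|\hat\sigma^4-N^2|+\frac{\hat\sigma^2}n.\tag{7}$$

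*Step 4: Hölder's inequality.* Suppose $n\ge9$. Because $\frac12+\frac49<1$, we can fix exponents $1<p<2$, $1<q<9/4$, and $\gamma<\infty$ with $1/p+1/q+1/\gamma=1$.

- Apply Lemma A2(b) to $u$, to $z/\|z\|$ conditionally on $z$, and to each coordinate vector in $\operatorname{tr}K^2=\sum_j\|Ke_j\|^2$. This gives $\|A\|_{L^p}\le C$.
- Since $2q<n/2$, we have $\|N^{-2}\|_{L^q}\le C$.
- Since $|\hat\sigma^4-N^2|\le(|\hat\sigma^2-1|+|N-1|)(\hat\sigma^2+N)$, the Cauchy–Schwarz inequality gives $\|B\|_{L^\gamma}\le Cn^{-1/2}$.

Hence (7) yields $|\mathcal D|\le Ctn^{-1/2}$, as required.

The only pair with $n-d>6$ and $n<9$ is $(8,1)$, where only (b) is claimed. For James–Stein, $H_s'\preceq CI$, so (7) holds there with $1+(1+z^2)/W$ in place of $A$. This variable lies in $L^3$, and $N^{-2}$ lies in $L^{7/4}$. As $\frac13+\frac47<1$, Hölder's inequality again applies. $\square$

**Proof of the remark after Proposition 3.** Let $(n,d)=(8,1)$ and $u=1$. For ridge, $W\sim\chi^2_8$ and $H_{\hat t}=1/(1+\hat\eta^2W)$. Dropping nonnegative terms from (6),

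$$\mathcal D\ge E(b^2H_{\hat t}^2)-E(b^2H_t^2)-2E(H_{\hat t}/W).$$

The last two expectations are at most $Ct^2E\{K^2(\eta^2+W^{-1})\}$ and $CtE(FK^2)$. Both are $O(t)$, because $EW^{-3}$ and $EF^3$ are finite and do not depend on $\eta$.

For $\eta>1$, consider the event $\{\hat\sigma^2\ge1,\ 0\le z\le1,\ 1/\eta\le W\le1\}$. On it, $\eta\le b\le2\eta$ and $\hat\eta^2\le Wb^2/8\le W\eta^2/2$, so $H_{\hat t}\ge1/(2W^2\eta^2)$. The density of $W$ is at least a constant times $w^3$ on $(0,1]$. Therefore, for some $c>0$,

$$E(b^2H_{\hat t}^2)\ge c\,\eta^{-2}\int_{1/\eta}^1\frac{dw}w=c\,\eta^{-2}\log\eta.\qquad\square$$

**Proof of Corollary 1.** The OLS risk is $v=d/(n-d-1)\ge\theta$. By (3) and Proposition 2,

$$v-R(\hat\beta_r^*)\ge v-R(\hat\beta_{js}^*)=\frac{v^2}{v+\eta^2}\ge\frac{\theta^2}{1+\eta^2}.$$

For large $n$, this gap exceeds the error in Proposition 3 for every $\eta$. So both adaptive estimators have risk below $v$ everywhere.

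Conversely, take $\Sigma=I$, $\sigma=1$, and the prior $\beta\sim N(0,a^{-1}I)$. The Bayes risk is the expected trace of the posterior covariance, $E\operatorname{tr}(W+aI)^{-1}$. It increases to $v$ as $a\downarrow0$, so no estimator has maximum risk below $v$. $\square$
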